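\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oh}{h_{\mathrm{odd}}}

\title{Sharp exponents for $3$-connected matchings and odd clique minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve two extremal problems on graphs with independence number two, up to logarithmic factors. The largest $3$-connected matching guaranteed in such a graph on $n$ vertices has size $n^{2/3+o(1)}$, which determines the exponent in one case of a problem of F\"uredi, Gy\'arf\'as and Simonyi. The largest odd clique minor guaranteed has order $n/3+n^{2/3+o(1)}$, which is a sharp form of the recent disproof of the odd Hadwiger conjecture. Both results follow from a new construction of triangle-free graphs that extends the estimate $r(3,t)=t^{2+o(1)}$ from vertices to tuples of any fixed length.
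\end{abstract}

\section{Introduction}

A graph on $n$ vertices with no independent set of order three has a clique of order about $\sqrt{n}$, and this is best possible up to a logarithmic factor. Work on Hadwiger's conjecture has led to several relaxations of this statement, in which the vertices of the clique are replaced by disjoint edges or small trees. For these relaxations, counting arguments find structures of polynomially larger size. To show that such an argument is sharp, one needs a triangle-free graph which imitates a random graph of density far above $n^{-1/2}$. At these densities almost every edge of a random graph lies in many triangles, so the usual deletion methods do not apply.

We give a simple construction which overcomes this difficulty for a natural family of problems. In Section~\ref{sec:par}, we find, for each fixed $k$, a triangle-free graph on $n$ vertices in which any $n^{k/(k+1)}(\log n)^{O(1)}$ disjoint $k$-tuples include two that are adjacent in every coordinate. The exponent is best possible for every $k$.

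The remaining sections apply the case $k=2$. In Section~\ref{sec:match}, we show that the bound of Conlon, Fox and Sudakov~\cite{CFS} on $3$-connected matchings is tight up to a power of the logarithm. This also gives one of the separations requested by F\"uredi, Gy\'arf\'as and Simonyi~\cite{FGS}. In Section~\ref{sec:odd}, we determine to the same accuracy the second-order term in the smallest odd Hadwiger number of a graph with independence number two. The first-order term was found by K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW}.

Logarithms are taken to base $2$. We have chosen short arguments over good powers of the logarithm throughout.

\section{Parallel tuples in triangle-free graphs}\label{sec:par}

By a \emph{$k$-tuple} in a graph $H$ we mean an ordered list $u=(u_1,\dots,u_k)$ of distinct vertices. Two disjoint $k$-tuples $u$ and $v$ are \emph{parallel} if $u_jv_j$ is an edge for every $j\in[k]$. Let $\alpha_k(H)$ be the largest size of a family of pairwise disjoint $k$-tuples, no two of which are parallel.

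Thus $\alpha_1$ is the independence number. Erd\H{o}s~\cite{Er} constructed triangle-free graphs on $n$ vertices with $\alpha_1=O(\sqrt n\log n)$, and the minimum is $\Theta(\sqrt{n\log n})$ by the theorems of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim}. The closest earlier work for $k\geq 2$ is that of K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW}. They found triangle-free graphs in which every family of $\varepsilon n$ disjoint ordered non-adjacent pairs contains two parallel pairs, for any fixed $\varepsilon>0$. Our main result is the following.

\begin{theorem}\label{thm:main}
For each positive integer $k$, there is a constant $C$ such that, for all sufficiently large $n$, there is a triangle-free graph $H$ on $n$ vertices with
\[\alpha_k(H)\leq n^{k/(k+1)}\log^C n.\]
\end{theorem}

A greedy argument shows that the power of $n$ cannot be lowered.

\begin{proposition}\label{prop:greedy}
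Every triangle-free graph $H$ on $n$ vertices has $\alpha_k(H)\geq\lfloor (n/2k)^{k/(k+1)}\rfloor$.
\end{proposition}

\begin{proof}
Let $t$ denote the right-hand side. We may assume that $t\geq1$, so $kt\leq n/2$. Neighborhoods are independent sets, so we are done if some vertex has degree at least $kt$. Otherwise, we choose the tuples one at a time. While fewer than $t$ have been chosen, there are more than $(n-kt)^k\geq (n/2)^k$ tuples on the unused vertices. Fewer than $t(kt)^k\leq (n/2)^k$ of them are parallel to a chosen tuple, so we can continue.
\end{proof}

We now describe the graph used for Theorem~\ref{thm:main}. Hefty, Horn, King and Pfender~\cite{HHKP} had the idea of superimposing blow-ups of two sparse graphs and discarding an edge of one whenever its ends have a common neighbor in the other. Their construction is also the basis of~\cite{KSSW}. We use a similar rule with logarithmically many sparse graphs. To rule out triangles whose edges come from three different graphs, we let each pair of vertices use only one of them. The choice is made by the first-difference function familiar from the stepping-up method~\cite{EHR}.

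Since $\alpha_k$ does not increase on passing to an induced subgraph, we may assume that $n=2^D$. We regard $k$ as fixed and $n$ as large. Choose a prime $q$ with $\frac12 n^{1/(k+1)}\leq q\leq n^{1/(k+1)}$ and set
\[\ell=\Big\lfloor\frac{q}{16kD}\Big\rfloor,\qquad \eta=\frac{2\sqrt q}{\ell},\qquad s=q^kD^3.\]
As $D=O(\log q)$, we have $\eta=q^{-1/2+o(1)}$.

Say that two points $(a,b)$ and $(a',b')$ of $\F_q^2$, not necessarily distinct, are \emph{incident} if $b+b'=aa'$. Fix a set $I\subset\F_q$ of size $\ell$ and call the elements of $\Lambda=I\times\F_q$ \emph{labels}. Every point is incident to exactly $\ell$ labels. Two labels are \emph{linked} if some label is incident to both of them. In particular, every label is linked to itself.

The vertex set of $H$ is $\{0,1\}^D$. Each vertex $v$ receives labels $x_1(v),\dots,x_D(v)$, where all $nD$ labels are chosen independently and uniformly from $\Lambda$. For distinct vertices $u$ and $v$, let $\delta(u,v)$ be the first position in which they differ. We join $u$ and $v$ if
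\begin{itemize}
\item $x_i(u)$ and $x_i(v)$ are incident for $i=\delta(u,v)$, and
\item $x_i(u)$ and $x_i(v)$ are not linked for any $i<\delta(u,v)$.
\end{itemize}

\begin{lemma}\label{lem:free}
For every choice of the labels, $H$ is triangle-free.
\end{lemma}

\begin{proof}
Given three distinct vertices, let $i$ be the first position in which they do not all agree. We may name them $u,v,w$ so that $\delta(u,w)=\delta(v,w)=i<\delta(u,v)$. If $uw$ and $vw$ are edges, then $x_i(w)$ is incident to both $x_i(u)$ and $x_i(v)$. These two labels are therefore linked, so $uv$ is not an edge.
\end{proof}

Our next two lemmas rest on a standard eigenvalue estimate. Let $M$ be the $0/1$ matrix of the incidence relation on $\F_q^2$. Two points with different first coordinates are incident to exactly one common point, while two distinct points with the same first coordinate are incident to none. Hence $M^2=q\,\mathrm{Id}+J-J'$, where $J$ is the all-ones matrix and $J'$ is the $0/1$ matrix recording equality of first coordinates. Since $J'$ is positive semidefinite,
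\begin{equation}\label{eq:spec}
\|Mg\|_2^2\leq q\|g\|_2^2\qquad\text{whenever }\sum_{x\in\F_q^2} g(x)=0.
\end{equation}
We first show that the second condition in the definition of $H$ excludes few pairs from any large set.

\begin{lemma}\label{lem:linked}
With probability $1-o(1)$, the following holds. For every $i\in[D]$ and every set $U$ of at least $s$ vertices, there are at most $|U|^2/(8kD)$ ordered pairs $(u,v)\in U^2$ for which $x_i(u)$ and $x_i(v)$ are linked.
\end{lemma}

\begin{proof}
For $i\in[D]$ and $x\in\Lambda$, the number of vertices $v$ with $x_i(v)=x$ is binomial with mean $n/(\ell q)\geq q/\ell\geq 16D$. By Chernoff's inequality, it exceeds twice its mean with probability at most $e^{-5D}$. There are at most $D2^D$ choices of $(i,x)$, so with probability $1-o(1)$ all of these numbers are at most $2n/(\ell q)$. Assume that this is so.

Fix $i$ and $U$. For $x\in\F_q^2$, let $f(x)$ count the $u\in U$ with $x_i(u)=x$, and put $g=f-|U|/q^2$. Then $g$ has sum zero, $Mf=|U|/q+Mg$, and
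\[\|g\|_2^2\leq\|f\|_2^2\leq \frac{2n|U|}{\ell q}.\]
Since every point is incident to exactly $\ell$ labels, the sum of $Mg$ over $\Lambda$ is also zero. By~\eqref{eq:spec}, the number of pairs in question is therefore at most
\[\sum_{y\in\Lambda}(Mf)(y)^2=\frac{\ell|U|^2}{q}+\sum_{y\in\Lambda}(Mg)(y)^2\leq\frac{|U|^2}{16kD}+\frac{2n|U|}{\ell}.\]
The last term is at most $|U|^2/(16kD)$, because $32kDn/\ell=O(q^kD^2)$ is less than $s$.
\end{proof}

Call two elements of $\Lambda^k$ \emph{incident} if they are incident in every coordinate. The \emph{density} of a set $X\subset\Lambda^k$ is $|X|/|\Lambda|^k$.

\begin{lemma}\label{lem:expand}
Suppose that $X\subset\Lambda^k$ has density at least $\eta$. Then a uniformly random $z\in\Lambda^k$ is incident to fewer than $|X|/(2q^k)$ elements of $X$ with probability at most $\eta$.
\end{lemma}

\begin{proof}
Let $T$ be $1/\ell$ times the submatrix of $M$ indexed by $\Lambda\times\Lambda$. It is symmetric and fixes the constant functions. By extending functions on $\Lambda$ by zero and applying~\eqref{eq:spec}, we see that its other eigenvalues have absolute value at most $\sqrt q/\ell=\eta/2$. The same bound holds for the nontrivial eigenvalues of $T^{\otimes k}$.

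Let $\gamma$ be the density of $X$. The number of elements of $X$ incident to $z$ is $\ell^k h(z)$, where $h=T^{\otimes k}\mathbf{1}_X$ has mean $\gamma$ and variance at most $\eta^2\gamma/4$. By Chebyshev's inequality, $h(z)<\gamma/2$ with probability at most $\eta^2/\gamma\leq\eta$. Since $\ell^k\gamma/2=|X|/(2q^k)$, the lemma follows.
\end{proof}

The following estimate is proved by sequential exposure, in the manner of Kleitman and Winston~\cite{KW} and Alon and R\"odl~\cite{AR}.

\begin{lemma}\label{lem:hit}
Let $\Gamma$ be a bipartite graph whose parts $A$ and $B$ each have order $N\geq s$ and which has at least $3N^2/4$ edges. Give each vertex $v$ an independent uniformly random element $z(v)\in\Lambda^k$. The probability that there is no edge $ab$ of $\Gamma$ with $z(a)$ and $z(b)$ incident is at most $q^{-N/20}$.
\end{lemma}

\begin{proof}
We reveal the elements $z(a)$, $a\in A$, one at a time. For each $b\in B$, we keep track of the set $X_b$ of elements of $\Lambda^k$ that are not incident to $z(a)$ for any revealed neighbor $a$ of $b$. At the start, $X_b=\Lambda^k$.

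Call a pair $(a,b)$ \emph{poor} if, just before $z(a)$ is revealed, $X_b$ has density at least $\eta$ and $z(a)$ turns out to be incident to fewer than $|X_b|/(2q^k)$ of its elements. Call $a$ \emph{unlucky} if it belongs to more than $N/8$ poor pairs. Given the history before $z(a)$ is revealed, Lemma~\ref{lem:expand} shows that each pair $(a,b)$ is poor with probability at most $\eta$. By Markov's inequality, $a$ is unlucky with conditional probability at most $8\eta$. Hence the probability that at least $N/8$ vertices are unlucky is at most $2^N(8\eta)^{N/8}$.

Suppose that fewer than $N/8$ vertices are unlucky. Then there are at most $N^2/4$ poor pairs, so at least $N^2/2$ edges of $\Gamma$ are not poor. It follows that at least $N/4$ vertices $b\in B$ each lie in at least $N/4$ such edges. For each of these $b$, the final set $X_b$ has density less than $\eta$. Indeed, otherwise its density was at least $\eta$ throughout, so each of these edges reduced it by a factor of at least $1-1/(2q^k)$, and its final density is at most
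\[\Big(1-\frac1{2q^k}\Big)^{N/4}\leq e^{-D^3/8}<\eta,\]
a contradiction.

Now reveal the elements $z(b)$. If no edge has incident ends, then $z(b)\in X_b$ for every $b$, which has conditional probability at most $\eta^{N/4}$. Since $\eta=q^{-1/2+o(1)}$, the total probability is at most
\[2^N(8\eta)^{N/8}+\eta^{N/4}\leq q^{-N/20}.\qedhere\]
\end{proof}

This bound alone is too weak for a union bound over all families of tuples. We will therefore apply it many times to the same tuples, using fresh labels each time.

A pair $(\mathcal A,\mathcal B)$ of nonempty families of $k$-tuples is a \emph{split} of \emph{type} $(i_1,\dots,i_k)$ if $\delta(u_j,v_j)=i_j$ for all $u\in\mathcal A$, $v\in\mathcal B$ and $j\in[k]$. In a split, the strings $u_j$ with $u\in\mathcal A$ agree in their first $i_j$ positions, and the same is true of $\mathcal B$.

\begin{lemma}\label{lem:split}
Every family $\cF$ of $t\geq2$ pairwise disjoint $k$-tuples contains a split $(\mathcal A,\mathcal B)$ with $|\mathcal A|,|\mathcal B|\geq t/(4D^k)$.
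\end{lemma}

\begin{proof}
There is a vector $(i_1,\dots,i_k)$ such that at least $\binom t2/D^k$ pairs $\{u,v\}\subset\cF$ satisfy $\delta(u_j,v_j)=i_j$ for all $j$. Classify the tuples $u\in\cF$ by the first $i_j$ digits of $u_j$, for all $j$ simultaneously. The pairs above are exactly those joining a class to the class obtained by changing the last digit of each of its $k$ prefixes. They therefore form a vertex-disjoint union of complete bipartite graphs, each of which is a split. If $a$ is the largest order of the smaller side of one of these graphs, then they have at most $at$ edges in total. Hence $a\geq (t-1)/(2D^k)\geq t/(4D^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=40(k+1)^2$. Consider a collection of $2^Ks$ pairwise disjoint $k$-tuples, divided into families $\cF_w$ of size $s$ indexed by the binary words $w$ of length $K$. For a shorter word $w$, including the empty word, put $\cF_w=\cF_{w0}\cup\cF_{w1}$. We call the collection a \emph{system} if $(\cF_{w0},\cF_{w1})$ is a split for every word $w$ of length less than $K$. We denote the type of this split by $(i_1(w),\dots,i_k(w))$. By the remark preceding Lemma~\ref{lem:split},
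\begin{equation}\label{eq:increase}
i_j(w')>i_j(w)\qquad\text{for all $j$, whenever $w'$ properly extends $w$ and $|w'|<K$.}
\end{equation}
Applying Lemma~\ref{lem:split} repeatedly and discarding surplus tuples at the end, we see that every family of at least $(4D^k)^Ks$ pairwise disjoint $k$-tuples contains a system. We will show that, with probability $1-o(1)$, every system contains two parallel tuples. Note that the definition of a system does not involve the labels.

Fix a system and a word $w$ with $|w|<K$, and write $N_w=|\cF_{w0}|=|\cF_{w1}|=2^{K-|w|-1}s$. For $u\in\cF_w$, let
\[z_w(u)=\big(x_{i_1(w)}(u_1),\dots,x_{i_k(w)}(u_k)\big)\in\Lambda^k.\]
Define a bipartite graph $\Gamma_w$ between $\cF_{w0}$ and $\cF_{w1}$ by joining $u$ to $v$ if there are no $j\in[k]$ and $i<i_j(w)$ for which $x_i(u_j)$ and $x_i(v_j)$ are linked. By the definition of $H$, if $uv$ is an edge of $\Gamma_w$ and $z_w(u)$ is incident to $z_w(v)$, then $u$ and $v$ are parallel. Let $E_w$ be the event that $\Gamma_w$ has at least $3N_w^2/4$ edges and none of them has this property.

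Let $\mathcal L_w$ be the set of label variables appearing in the vectors $z_w(u)$, $u\in\cF_w$. If neither of two words extends the other, then their families involve disjoint sets of vertices. Together with~\eqref{eq:increase}, this has two consequences. First, the sets $\mathcal L_w$ are pairwise disjoint. Second, $\Gamma_w$ does not depend on any variable in a set $\mathcal L_{w'}$ with $|w'|\geq|w|$.

We reveal the labels lying in none of the sets $\mathcal L_w$ first, and then reveal these sets one at a time in order of increasing $|w|$. When we reach $w$, the graph $\Gamma_w$ is already determined, while the vectors $z_w(u)$ are still independent and uniform. By Lemma~\ref{lem:hit}, the conditional probability of $E_w$ is at most $q^{-N_w/20}$. For each of the $K$ possible lengths, the numbers $N_w$ sum to $2^{K-1}s$. The probability that every $E_w$ occurs is thus at most
\[q^{-K2^{K-1}s/20}=q^{-(k+1)^22^Ks}.\]
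As $n\leq(2q)^{k+1}\leq q^{k+2}$, the number of systems is at most $n^{k2^Ks}\leq q^{k(k+2)2^Ks}$. Hence, with probability at least $1-q^{-2^Ks}$, every system has a word $w$ for which $E_w$ fails.

Choose the labels so that this holds together with the conclusion of Lemma~\ref{lem:linked}. Take any system and a word $w$ for which $E_w$ fails. For each $j\in[k]$ and $i\in[D]$, we apply Lemma~\ref{lem:linked} to the set $\{u_j:u\in\cF_w\}$, which has $2N_w$ elements. Each unordered pair of distinct vertices is counted twice there, so at most
\[\frac12\cdot\frac{(2N_w)^2}{8kD}=\frac{N_w^2}{4kD}\]
pairs $(u,v)\in\cF_{w0}\times\cF_{w1}$ have $x_i(u_j)$ and $x_i(v_j)$ linked. Summing over $i$ and $j$ shows that $\Gamma_w$ has at least $3N_w^2/4$ edges. Since $E_w$ fails, the system contains two parallel tuples. We conclude that
\[\alpha_k(H)<(4D^k)^Ks\leq 4^Kn^{k/(k+1)}(\log n)^{kK+3},\]
and $H$ is triangle-free by Lemma~\ref{lem:free}.
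\end{proof}

We have not determined the correct power of the logarithm. A first moment calculation in the binomial random graph, balanced against the size of a neighborhood, suggests the following. For $k=1$, it is true by~\cite{AKS,Kim}.

\begin{question}
For each fixed $k$, does the minimum of $\alpha_k(H)$ over triangle-free graphs $H$ on $n$ vertices have order $(n^k\log n)^{1/(k+1)}$?
\end{question}

\section{Connected matchings}\label{sec:match}

For $1\leq r\leq4$, a matching in a graph $G$ is \emph{$r$-connected} if at least $r$ edges of $G$ run between any two of its members. Following F\"uredi, Gy\'arf\'as and Simonyi~\cite{FGS}, write $f_r(t)$ for the least $n$ such that every $n$-vertex graph with independence number at most two has an $r$-connected matching of size $t$. They asked for the growth rates of these four functions and, in particular, whether each grows faster than the one before.

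The function $f_4(t)$ is the Ramsey number $r(3,2t)=\Theta(t^2/\log t)$. For the other three, only upper bounds of a plausible order have been available. Fox~\cite{Fox} proved that $f_1(t)=O(t^{5/4}/\log^{1/4}t)$, and Conlon, Fox and Sudakov~\cite{CFS} proved that
\begin{equation}\label{eq:cfs}
f_2(t)=O(t^{4/3}/\log^{1/3}t)\qquad\text{and}\qquad f_3(t)=O(t^{3/2}).
\end{equation}
The latter authors observed that further separations would require good lower bounds. The construction in~\cite{KSSW} shows that $f_3$ is not linear. OpenAI's counterexample to Hadwiger's conjecture~\cite{OAI} has no $1$-connected matching of size $n/100$, which refutes the exact formula for $f_1$ conjectured in~\cite{FGS}. Here we determine the exponent of $f_3$.

\begin{theorem}\label{thm:f3}
There is a constant $C$ such that, for all sufficiently large $t$,
\[\frac{t^{3/2}}{\log^C t}\leq f_3(t)\leq Ct^{3/2}.\]
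In particular, $f_3(t)/f_2(t)\geq t^{1/6-o(1)}$.
\end{theorem}

\begin{proof}
The upper bound is in~\eqref{eq:cfs}. For the lower bound, let $H$ be the graph on $n$ vertices given by Theorem~\ref{thm:main} with $k=2$, and let $C_0$ be the constant in that theorem. The complement $G$ of $H$ has independence number at most two.

Take a $3$-connected matching in $G$ and order each of its edges arbitrarily. At most one edge of $H$ runs between any two of the resulting pairs, so no two of them are parallel in $H$. The matching therefore has size at most $\alpha_2(H)\leq n^{2/3}\log^{C_0}n$. If $n=\lceil t^{3/2}/\log^Ct\rceil$ with $C>3C_0/2$, then this is less than $t$ for large $t$, so $f_3(t)>n$. The last assertion follows from the bound on $f_2$ in~\eqref{eq:cfs}.
\end{proof}

The exponents of $f_1$ and $f_2$ remain open, and our construction does not reach them. To exclude a large $2$-connected matching in the complement of $H$, one must find a path with three edges between two non-adjacent pairs of $H$. This requires each of the two pairs to have a common neighbor in $H$, whereas our graphs contain many non-adjacent pairs with none.

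\section{Odd clique minors}\label{sec:odd}

An \emph{odd $K_h$ model} in a graph $G$ consists of $h$ vertex-disjoint trees together with a red/blue coloring of their vertices. The coloring must be proper on each tree, and any two of the trees must be joined by an edge of $G$ whose ends have the same color. Let $\oh(G)$ be the largest $h$ for which such a model exists. The odd Hadwiger conjecture of Gerards and Seymour asserted that $\oh(G)\geq\chi(G)$. For a graph on $n$ vertices with independence number two, this would give $\oh(G)\geq n/2$.

Extending a theorem of Duchet and Meyniel~\cite{DM}, Kawarabayashi and Song~\cite{KS} proved that these graphs satisfy $\oh(G)\geq n/3$. K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW} disproved the conjecture by finding examples with $\oh(G)=n/3+o(n)$. We identify the error term up to a logarithmic factor.

\begin{theorem}\label{thm:odd}
There are positive constants $c$ and $C$ such that, for all sufficiently large $n$, the minimum $m(n)$ of $\oh(G)$ over graphs $G$ with $n$ vertices and independence number at most two satisfies
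\[\frac n3+cn^{2/3}\leq m(n)\leq\frac n3+n^{2/3}\log^Cn.\]
\end{theorem}

The lower bound comes from combining~\eqref{eq:cfs} with a known method of packing induced paths~\cite{DM,KPT}. The inequality $3\oh(G)\geq n+\omega(G)$ used below is due to Plummer, Stiebitz and Toft~\cite{PST} for ordinary minors, and a version covering odd minors appears in~\cite{KWY}. We include the short argument.

\begin{proof}
For the upper bound, let $G$ be the complement of the graph $H$ from Theorem~\ref{thm:main} with $k=2$, and put $t=\alpha_2(H)$. Consider an odd $K_h$ model in $G$ in which $a$ of the trees have one vertex and $b$ have two. The single vertices form an independent set in $H$. By pairing them up, we see that $a\leq2t+1$. Order each two-vertex tree with its red vertex first. If two of these pairs were parallel in $H$, then no edge of $G$ between them would be monochromatic. Hence $b\leq t$. Every other tree has at least three vertices, so
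\[3h\leq n+2a+b\leq n+5t+2,\]
which gives the upper bound.

For the lower bound, let $G$ be any graph on $n$ vertices with independence number at most two, and let $\omega$ be its clique number. Suppose that we have an odd model in which every tree contains a red vertex, and that three unused vertices induce a path. Color the ends of this path red and its middle vertex blue. Every vertex outside the path is adjacent to one of its two ends, so the path may be added to the model. We repeat this for as long as possible. The set $R$ of unused vertices then contains no induced three-vertex path, so it is the union of two cliques $R_1$ and $R_2$, possibly empty, with no edges between them.

We run this procedure from two starting points. First, by~\eqref{eq:cfs}, $G$ has a $3$-connected matching of size $t=\Omega(n^{2/3})$. Coloring one end of each of its edges red and the other blue gives an odd $K_t$ model, since at most one of the four pairs between two of its edges is missing. Starting from this model and using $|R|\leq2\omega$, we obtain
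\begin{equation}\label{eq:first}
3\oh(G)\geq3t+(n-2t-2\omega)=n+t-2\omega.
\end{equation}

Second, start from a clique $Q$ of order $\omega$, viewed as $\omega$ red one-vertex trees. When the procedure ends, each vertex of $Q$ is complete to $R_1$ or to $R_2$, as otherwise there would be an independent set of order three. Thus $Q\cup R$ is the union of two cliques and has at most $2\omega$ vertices. This gives
\begin{equation}\label{eq:second}
3\oh(G)\geq3\omega+(n-2\omega)=n+\omega.
\end{equation}
Adding twice~\eqref{eq:second} to~\eqref{eq:first} yields $\oh(G)\geq n/3+t/9$, as required.
\end{proof}

The proof of the upper bound uses only Section~\ref{sec:par}, so it also provides a short and self-contained counterexample to the odd Hadwiger conjecture. For ordinary clique minors, the corresponding excess over $n/3$ is governed by $f_1$ (see~\cite{KPT}), and its order is not known.

\end{document}
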